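\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Gdim}{G-dim}
\DeclareMathOperator{\ttp}{\mathsf{T}}
\DeclareMathOperator{\tei}{\mathsf{EI}}

\begin{document}
\baselineskip=15pt
\title{An elementary proof that test modules detect Gorenstein rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 {\em Mathematics Subject Classification.} Primary 13D07; Secondary 13D05, 13H10}
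\thanks{{\em Key words and phrases.} test module, Gorenstein ring, G-dimension, Matlis dual}

\begin{abstract}
We give a short proof of the theorem of Celikbas, Dao and Takahashi that a local ring with a test module of finite Gorenstein dimension is Gorenstein.
The proof is an induction on one short exact sequence of modules.
It uses no dualizing complex, derived category or completion, and it applies to every commutative Noetherian ring.
\end{abstract}
\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

In what follows $R$ is a commutative Noetherian ring, not necessarily local.
Modules may be infinitely generated, and the finitely generated ones are called \emph{finite}.
Our subject is the following notion from \cite{CDT}.

\begin{dfn}
A finite $R$-module $M$ is a \emph{test module} if $\Tor^R_{\gg0}(M,N)=0$ implies $\pd_RN<\infty$ for every finite $R$-module $N$.
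\end{dfn}

The basic example is the residue field of a local ring, and by Auslander and Bridger \cite{AB} its G-dimension is finite only when the ring is Gorenstein.
Celikbas, Dao and Takahashi \cite[1.3 and 3.4]{CDT} extended this to all test modules, for rings with a dualizing complex, such as quotients of Gorenstein local rings.
Celikbas and Sather-Wagstaff \cite[\S3]{CS} then treated arbitrary local rings.
We will give a new proof, which needs neither hypothesis.

\begin{thm}\label{A}
If $R$ has a test module of finite G-dimension, then $R$ is Gorenstein.
\end{thm}

As in \cite{CDT}, this is the case $N=R$ of a statement on injective dimension.

\begin{thm}\label{B}
Let $M$ be a test module and $N$ a finite module with $\Ext_R^{\gg0}(M,N)=0$.
Then $\id_{R_\m}N_\m<\infty$ for every maximal ideal $\m$.
If $\dim R<\infty$, then $\id_RN<\infty$.
\end{thm}

The proof in \cite{CDT} takes place in the derived category.
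It dualizes $N$ into a dualizing complex, truncates a projective resolution of the resulting complex, and returns to $N$ by biduality.
The extension in \cite[\S3]{CS} adds an ascent theorem for test complexes along the completion map.
Ghosh and Puthenpurakal \cite[2.3]{GP} found an elementary proof for Cohen--Macaulay local rings.
It reduces to an Artinian ring, where the injective hull of the residue field is finite and the test property applies to it directly.
That reduction is not available for other rings.
(Both \cite{CS} and \cite{GP} also treat a weaker notion of test module, which we do not consider.)

We will show that the test property applies to the Matlis dual $N^\vee$ over any ring, although $N^\vee$ is usually not finite.
The whole difficulty lies in Lemma \ref{key}, whose proof needs only prime avoidance, Noetherian induction and the long exact sequence of Tor.
The closest earlier argument is the proof of \cite[4.1]{CS}, which tensors a Matlis dual with a Koszul complex to obtain an object of the derived category with finite homology; see also \cite[6.5]{AINS} for a related passage from Tor to Ext.
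The idea of cutting down a Matlis dual by elements of the maximal ideal is thus not ours.
Our contribution is an induction that stays among modules, so that no complex has to be formed, resolved or truncated.

The statement of \cite[3.2]{CDT} also includes a converse to Theorem \ref{B}, for rings with a dualizing complex.
That converse plays no role in Theorem \ref{A}, and it turns out to need a further hypothesis.

\begin{thm}\label{C}
Consider finite modules $M$ such that every finite module $N$ with $\Ext_R^{\gg0}(M,N)=0$ has finite injective dimension.
\begin{enumerate}[\rm(1)]
\item
If $R$ is Cohen--Macaulay and $\dim R<\infty$, then every such $M$ is a test module.
\item
Over a suitable one-dimensional complete local ring, some such $M$ is not a test module.
\end{enumerate}
\end{thm}

Section 2 contains the complete proofs of Theorems \ref{A} and \ref{B}.
Section 3, on which they do not depend, establishes Theorem \ref{C} (Proposition \ref{CM} and Example \ref{counter}).

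%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Test modules and Matlis duals}

In this section we extend the test property from finite modules to their Matlis duals, and deduce the main theorem.
Fix a maximal ideal $\m$, and put $k=R/\m$ and $(-)^\vee=\Hom_R(-,E_R(k))$.
This functor is exact and $k^\vee\cong k$.
Hence it preserves modules of finite length supported in $\{\m\}$, and it kills no nonzero $k$-vector space.
For a finite free module $P$ and any module $X$ there is a natural isomorphism $P\otimes_RX^\vee\cong\Hom_R(P,X)^\vee$.
Applied to a free resolution of a finite module $L$, it gives
\begin{equation}\label{dual}
\Tor_i^R(L,X^\vee)\cong\Ext^i_R(L,X)^\vee\quad\text{for all }i.
\end{equation}
We also recall from \cite[3.1.14 and 3.1.17]{BH} that a finite module $N$ with $N_\m\ne0$ satisfies
\begin{equation}\label{id}
\id_{R_\m}N_\m=\sup\{i\mid\Ext^i_R(k,N)\ne0\},
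\end{equation}
and that this number equals $\depth R_\m$ when it is finite.

Only the case $A=N^\vee$ of the next lemma will be applied.
Allowing a finite quotient $A/N^\vee$ is what makes the induction work.

\begin{lem}\label{key}
Let $M$ be a test module and $N$ a finite module.
Let $A$ be a module containing $N^\vee$ such that $A/N^\vee$ is finite.
If $\Tor^R_{\gg0}(M,A)=0$, then $\Tor^R_{\gg0}(k,A)=0$.
\end{lem}

\begin{proof}
By Noetherian induction we may assume that the lemma holds for every proper quotient of $N$.
Use prime avoidance to choose $x\in\m$ outside all associated primes of $N$ other than $\m$.
Then $(0:_Nx)$ is supported in $\{\m\}$ and has finite length.
Dualizing multiplication by $x$ on $N$ gives an exact sequence
$$
0\to(N/xN)^\vee\to N^\vee\xrightarrow{\ x\ }N^\vee\to(0:_Nx)^\vee\to0,
$$
so $N^\vee/xN^\vee$ is finite.
If $xN=0$, this says that $N^\vee$ is finite.
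Then $A$ is finite, the test property gives $\pd_RA<\infty$, and we are done.

Suppose $xN\ne0$.
Since $N^\vee/xN^\vee$ and $A/N^\vee$ are finite, so is $A/xA$.
Hence there are a finite free module $F$ and a map $\pi\colon F\to A$ giving an exact sequence
\begin{equation}\label{ses}
0\to A'\to A\oplus F\xrightarrow{(x,\ \pi)}A\to0.
\end{equation}
The natural map from $A'$ to the finite module $(A/N^\vee)\oplus F$ has kernel
$$
\{(a,0)\mid a\in N^\vee,\ xa=0\}\cong(N/xN)^\vee.
$$
Thus $A'$ contains $(N/xN)^\vee$ with finite quotient.
By \eqref{ses} we have $\Tor^R_{\gg0}(M,A')=0$, so the induction hypothesis yields $\Tor^R_{\gg0}(k,A')=0$.
By \eqref{ses} again, multiplication by $x$ on $\Tor_i^R(k,A)$ is bijective for $i\gg0$.
This map is zero because $x\in\m$, and therefore $\Tor^R_{\gg0}(k,A)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Let $\m$ be any maximal ideal.
By \eqref{dual} we have $\Tor^R_{\gg0}(M,N^\vee)=0$, so Lemma \ref{key} gives $\Tor^R_{\gg0}(k,N^\vee)=0$.
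By \eqref{dual} again $\Ext_R^{\gg0}(k,N)=0$, and \eqref{id} shows that $\id_{R_\m}N_\m<\infty$.

It follows that $\id_{R_\m}N_\m\le\dim R$ for all $\m$.
If $\dim R<\infty$, then localizing shows that $\Ext^i_R(L,N)=0$ for all finite $L$ and all $i>\dim R$, whence $\id_RN\le\dim R$.
\end{proof}

Recall that $\Gdim_RM\le n$ means that $M$ has a resolution of length $n$ by totally reflexive modules.
All we need to know about a totally reflexive module $G$ is that $\Ext^{>0}_R(G,R)=0$, which is part of the definition.
The following corollary contains Theorem \ref{A}.

\begin{cor}\label{gor}
Let $M$ be a test module.
If $\Ext_R^{\gg0}(M,R)=0$, for instance if $\Gdim_RM<\infty$, then $R$ is Gorenstein.
\end{cor}

\begin{proof}
If $\Gdim_RM\le n$, dimension shifting gives $\Ext_R^{>n}(M,R)=0$.
Theorem \ref{B} with $N=R$ shows that $\id_{R_\m}R_\m<\infty$ for every maximal ideal $\m$.
\end{proof}

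%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Modules that test injective dimension}

In this section we examine the converse of Theorem \ref{B}.
Following \cite{CDT}, write $\ttp(R)$ for the class of test modules, and $\tei(R)$ for the class of finite modules $M$ considered in Theorem \ref{C}.
Theorem \ref{B} gives $\ttp(R)\subseteq\tei(R)$ whenever $\dim R<\infty$.
This covers every ring with a dualizing complex, as such a ring has finite Krull dimension \cite[V.7.2]{H}.
Over Cohen--Macaulay rings the inclusion is an equality.

\begin{prop}\label{CM}
If $R$ is Cohen--Macaulay and $\dim R<\infty$, then $\ttp(R)=\tei(R)$.
\end{prop}

\begin{proof}
Let $M\in\tei(R)$, and let $N$ be a finite module with $\Tor^R_{\gg0}(M,N)=0$.
After replacing $N$ by a $(\dim R)$th syzygy, we may assume that $N_\m$ is zero or maximal Cohen--Macaulay for each maximal ideal $\m$.
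It suffices to show that each nonzero $N_\m$ is free.

Fix such an $\m$, with $k$ and $(-)^\vee$ as in Section 2.
Take a system of parameters $\underline{x}$ of $R_\m$ and set $L=N_\m/\underline{x}N_\m$, an $R$-module of finite length supported in $\{\m\}$.
As $\underline{x}$ is $N_\m$-regular, the long exact sequences of Tor show that $\Tor^R_{\gg0}(M,L)=0$ and that $\Tor_i^R(k,N_\m)$ embeds in $\Tor_i^R(k,L)$ for all $i$.
Adjunction gives $\Ext^i_R(-,L^\vee)\cong\Tor_i^R(-,L)^\vee$.
Hence $\Ext_R^{\gg0}(M,L^\vee)=0$, and since $L^\vee$ is finite, $\id_RL^\vee<\infty$.
The same isomorphism now gives $\Tor^R_{\gg0}(k,L)=0$, so $\Tor^R_{\gg0}(k,N_\m)=0$.
Thus $\pd_{R_\m}N_\m<\infty$, and $N_\m$ is free by the Auslander--Buchsbaum formula.
\end{proof}

In \cite[3.2]{CDT} this equality is asserted for all rings with a dualizing complex.
The next example shows that the Cohen--Macaulay hypothesis cannot be dropped.
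It is modeled on \cite[4.1]{CDT}, with a base ring that is not Cohen--Macaulay in place of an Artinian one.

\begin{eg}\label{counter}
Let $k$ be a field, and put
$$
S=k[[s,t]]/(s^2,st),\qquad R=S[z]/(z^2),\qquad M=R/(s,t)R\cong R\otimes_Sk.
$$
Then $R$ is a one-dimensional complete local ring, so it has a dualizing complex.
Since $R$ is free of rank two over $S$, every $R$-module $X$ satisfies
$$
\Tor_i^R(M,X)\cong\Tor_i^S(k,X)\quad\text{and}\quad\Ext^i_R(M,X)\cong\Ext^i_S(k,X).
$$
The module $R/zR$ is free over $S$, so $\Tor^R_{>0}(M,R/zR)=0$.
Its minimal free resolution over $R$ is $\cdots\xrightarrow{z}R\xrightarrow{z}R$, which is infinite.
Hence $M\notin\ttp(R)$.

Now suppose that $X$ is a nonzero finite $R$-module with $\Ext_R^{\gg0}(M,X)=0$.
Then $X$ is finite over $S$ and $\Ext_S^{\gg0}(k,X)=0$.
By \eqref{id} over $S$ we get $\id_SX=\depth S=0$ and $\Hom_S(k,X)\ne0$.
So $X$ contains a copy of $E_S(k)$.
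This is impossible, because $E_S(k)$ is not finite when $S$ is not Artinian.
Thus the only finite $R$-module $X$ with $\Ext_R^{\gg0}(M,X)=0$ is zero, and $M\in\tei(R)$.
\end{eg}

\begin{rmk}
The inclusion $\tei(R)\subseteq\ttp(R)$ is justified in \cite{CDT} by analogy with the opposite one.
The analogous step truncates an injective resolution, and the resulting module need not be finite.
The consequences \cite[1.3, 3.3 and 3.4]{CDT} are unaffected, since they rest only on the inclusion $\ttp(R)\subseteq\tei(R)$.
\end{rmk}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
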